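# Target Out of Reach: Compact Flavour-Cryptoexotic Tetraquarks Are Not Narrow at Large $N_{\rm c}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-$N_{\rm c}$ analyses of flavour-cryptoexotic tetraquarks assume that these states appear as poles at some order of $1/N_{\rm c}$, and then find widths falling like $1/N_{\rm c}^2$ or faster. This note tests that assumption in regularized four-dimensional light-front QCD, at arbitrary coupling. A resonance of mass $M$, transverse radius $r$ and four-quark probability $w$ obeys $M\Gamma\ge0.197\,w^2/r^2-O(N_{\rm c}^{-1/2})$. The limiting mean lifetime of a pure tetraquark is at most $3.38\,Mr^2$. The underlying constant is optimal and independent of coupling, quark masses and cutoffs. Hence no tetraquark is both compact and narrow. For discrete longitudinal momenta and a confining planar theory, the narrow poles away from thresholds are shown to be just the conventional ones.

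## 1. Hadrons Within Quantum Chromodynamics: The Question of Hidden Flavour

Quantum chromodynamics (QCD) describes the strong interactions by an SU(3) gauge theory of gluons and of quarks $q_a$, with flavours $a$ and masses $m_a$. Its observable states are colour singlets. For present purposes, the mesons that contain quarks fall into two classes:

- Those with one valence quark–antiquark pair will be called *conventional*, whatever their gluon content.
- Those with more pairs are *multiquark* mesons. The simplest are the tetraquarks.

Flavour quantum numbers do not always separate the two classes.

**Definition 1.** A tetraquark is *flavour-cryptoexotic* if one of its quarks and one of its antiquarks share a flavour,
$$T=[\bar q_a\,q_b\,\bar q_b\,q_c].\tag{1}$$
The flavour $b$ is then called *hidden*.

Such a state can mix with the conventional mesons $[\bar q_a\,q_c]$. A standard tool for studying it is 't Hooft's limit [1], in which the number of colours $N\equiv N_{\rm c}$ grows at fixed $g_{\rm s}^2N$.

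Witten and Coleman argued that, in this limit, a four-quark operator creates only pairs of mesons [2,3]. Weinberg pointed out that a tetraquark pole could still sit in a subleading term [4]. For the states (1), Lucha's note [5], building on work with Melikhov and Sazdjian [6], identifies the diagrams that could support such a pole. It concludes that the width would be $O(N^{-2})$ and the mixing $O(N^{-1/2})$. Whether the pole exists is left open.

Counting powers of $N$ in correlation functions does not decide this, since a pole can always be assigned to a higher order. The approach below studies the normalized state itself. Section 2 sets up the Hamiltonian. Section 3 bounds the width from *below* and determines the mixing. Section 4 returns to the poles of correlation functions.

## 2. Light-Front States of Quarks and Gluons: Width, Radius and Four-Quark Content

In light-front quantization [7], a hadron is a vector in the Fock space of quarks, antiquarks and gluons, collectively called partons. Consider colour singlets of zero baryon number, with total momentum $P^+=1$, $P_\perp=0$. Parton $i$ carries a fraction $x_i$ of $P^+$ and a transverse momentum $k_i$.

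As the small-$x$ regulator, take $x_i\ge1/\nu$. A state then has at most $\nu$ partons, and no further truncation is made. The fractions may be continuous or, as in discretized light-cone quantization, multiples of $1/\nu$. The transverse plane is infinite. The mass-squared operator is
$$H=\sum_i\frac{k_i^2+m_i^2}{x_i}+W.\tag{2}$$

**Definition 2.** The operator (2) is *admissible* if $W$ is a finite sum of normal-ordered terms, closed under Hermitian conjugation, with the following properties.

- Each term has at most $\ell$ legs. It annihilates at least one parton and creates at least one.
- Its colour tensor is that of a connected SU($N$) QCD graph, with a factor $N^{-1/2}$ for each power of $g_{\rm s}$.
- Its remaining kernel conserves momentum and flavour and commutes with transverse boosts. It is a bounded operator of norm at most $v$, uniformly in the total fraction entering it.

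The canonical QCD Hamiltonian is admissible, with $\ell=4$, once it is regularized. To this end, cut off the fractions of instantaneous lines at $1/\nu$ as well, and multiply the vertices by Gaussians of width $\Lambda$ in the incoming and outgoing relative transverse momenta (compare [8]). The vertices are polynomial in these momenta and rational in the fractions. They are therefore square-integrable in the relative variables, and $v$ is bounded by a power of $\nu$ and $\Lambda$.

Counterterms with the same colour scaling may be added freely, including those meant to represent zero modes [9]. No smallness of $v$ is assumed.

Let $b_i$ be the transverse position of parton $i$, measured from the centre of momentum, so that $\sum_ix_ib_i=0$. For a normalized state $\Psi$, put
$$R^2=\sum_ix_ib_i^2,\qquad r^2=\langle\Psi,R^2\Psi\rangle,\qquad a(t)=\langle\Psi,e^{-itH}\Psi\rangle.\tag{3}$$
For a stable hadron, $r^2$ is four times the slope of the gravitational form factor $A$ [10]. For a state of mass $M$, the proper time is $2Mt$.

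The *four-quark probability* $w$ is the total probability of all Fock components with at least two quarks, and hence at least two antiquarks. They may contain any number of gluons. For the states (1), every component containing the hidden pair counts towards $w$.

**Definition 3.** A state has *width at most $\Gamma$, with background $\zeta$*, if
$$|a(t)|\ge e^{-M\Gamma t}-\zeta\qquad(t\ge0).\tag{4}$$
A family of states with $N\to\infty$ is

- *narrow* if (4) holds with $M\Gamma\to0$ and $\zeta\to0$;
- *compact* if $r$ stays bounded;
- a *tetraquark* if $w$ stays bounded away from zero.

Condition (4) holds whenever the spectral distribution of $\Psi$ lies within $\zeta$, in total-variation norm, of the Breit–Wigner distribution with pole $M^2-iM\Gamma$.

A broad state need not decay exponentially. For a family of mass $M$, define therefore the limiting mean lifetime, a version of the sojourn time [11],
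$$\bar\tau=2M\lim_{t_0\to\infty}\limsup_{N\to\infty}\int_0^{t_0}|a(t)|^2\,dt.\tag{5}$$
For exponential decay, $\bar\tau=1/\Gamma$.

## 3. A Large Number of Colours Lets Tetraquarks Fall Apart

A colour singlet of labelled partons has equally many upper and lower colour indices. A *wiring* pairs each upper index with a lower one. Following its lines groups the partons into *open strings*, which run from a quark through gluons to an antiquark, and *closed strings* of gluons.

Declare the wirings without one-gluon loops to be orthonormal. Attach momenta, helicities and flavours, and impose Bose and Fermi statistics. The resulting space $\mathcal F$ does not depend on $N$. It is the bosonic Fock space over the space of single strings.

This picture of the $1/N$ expansion is due to Thorn [12] and was developed by Barbón and Demeterfi [13]. What is needed here is an error bound valid for *every* state, including states that depend on $N$.

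**Proposition 1.** *Let $H$ be admissible. There is a constant $C$, depending only on the list of colour tensors in $W$, with the following property. For $N\ge C\nu^2$, a unitary map $U$ from $\mathcal F$ onto the physical singlet space acts only on colour and satisfies*
$$\|U^\dagger HU-H_0\|\le\varepsilon\equiv C\,v\,\nu^{3\ell/2}N^{-1/2}.\tag{6}$$
*The planar operator $H_0$ is self-adjoint and conserves the numbers of open and of closed strings. It has the form*
$$H_0=\sum_{{\rm strings}\ j}\left[\frac{p_j^2}{X_j}+\mu(X_j)\right],\tag{7}$$
*where $X_j$ and $p_j$ are the total fraction and transverse momentum of string $j$, and $\mu(X_j)$ acts only on its internal variables.*

**Proof.** *Step 1: colour states.* For the moment, allow the gluons to have a trace. Let there be $m\le\nu$ upper indices. For a wiring $\sigma$, let $e_\sigma$ be $N^{-m/2}$ times the corresponding product of Kronecker deltas. These unit vectors span the singlets.

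Let $E$ map the orthonormal basis vector $\sigma$ to $e_\sigma$. The Gram matrix $G=E^\dagger E$ has entries $N^{{\rm cyc}(\sigma^{-1}\sigma')-m}$, where cyc counts cycles. Its diagonal entries are 1, and each row sums to $\prod_{j=1}^{m-1}(1+j/N)$. Hence $\|G-1\|=O(\nu^2/N)$.

Removing the trace of a given gluon annihilates $e_\sigma$ if that gluon forms a loop on its own. Otherwise it gives $e_\sigma-e_{\sigma'}/N$, where $\sigma'$ has the gluon taken out of its string and closed on itself. Each $\sigma'$ arises from at most $m$ wirings, so the second term defines a matrix of norm at most $\sqrt m/N$.

Let $\Pi$ remove all traces, and let $F$ be the inclusion of the wirings without one-gluon loops. Then $J=\Pi EF$ maps onto the SU($N$) singlets, and $\|J-EF\|=O(\nu^{3/2}/N)$. Consequently,
$$U=J(J^\dagger J)^{-1/2}\quad\text{is unitary, and}\quad\|U-EF\|=O(\nu^2/N).\tag{8}$$
All these maps commute with relabelling the partons and with operators that do not act on colour. In particular, the free part of (2) is treated exactly.

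*Step 2: colour factors.* Expand each colour tensor of $W$, in double-line notation, into a finite sum of products of deltas. Traces of external gluons may be kept, since they vanish on the range of $U$.

One such product maps $e_\sigma$ to a constant times $N^{-\alpha}e_{\sigma'}$, for a single wiring $\sigma'$. The coefficient is the colour factor of the closed graph obtained by contracting with $e_{\sigma'}$. Untouched strings contribute a factor 1. The rest is a connected graph. Suppose it contains $n_{\rm cl}$ closed and $n_{\rm op}$ open strings, counting incoming and outgoing ones together, and $L$ quark loops.

Rescale the fields so that each vertex carries $N$ and each propagator $1/N$. A normalized closed string is then a vertex times $N^{-1}$, and a normalized open string is a vertex times $N^{-1/2}$. At genus $g$, Euler's formula gives the power $N^{2-2g-L-n_{\rm cl}-n_{\rm op}/2}$, as in [1]. A trace subtraction on an internal gluon deletes that line and costs $N^{-2}$. It adds at most one connected component, which gains at most $N^2$. Thus
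$$\alpha\ge L+n_{\rm cl}+\tfrac12n_{\rm op}-2,\qquad2\alpha\in\mathbb Z.\tag{9}$$

The graph contains at least one incoming and one outgoing string. Moreover, $L\ge1$ if $n_{\rm op}\ge1$. It follows that $\alpha\ge0$, and that $\alpha=0$ requires $(n_{\rm cl},n_{\rm op})=(2,0)$ or $(0,2)$. A term with $\alpha=0$ therefore replaces one string by one string of the same kind, with a coefficient independent of all other strings.

*Step 3: norms.* By Step 2, $WE=E\widetilde W$, where $\widetilde W$ acts on wirings. Let $\widetilde W_0$ be its part with $\alpha=0$.

Each product of deltas has one nonzero entry per column. Given $\sigma'$, the wiring $\sigma$ is fixed by the partners of the indices of the annihilated partons, because all its other lines survive in $\sigma'$. There are at most $2(\ell-1)$ such indices, so each row has at most $\nu^{2(\ell-1)}$ nonzero entries. Schur's test bounds the colour matrix by $O(\nu^{\ell-1})$.

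The kernel contributes a factor $v$, and the creation and annihilation operators a combinatorial factor of at most $\nu^{\ell/2}$. Hence
$$\|\widetilde W\|=O(v\nu^{3\ell/2-1}),\qquad\|\widetilde W-\widetilde W_0\|=O(v\nu^{3\ell/2-1}N^{-1/2}).$$
Now use (8), the identity $E^\dagger WE=G\widetilde W$, and $\nu^2/N\le\nu/\sqrt N$. This gives (6), with $H_0$ equal to the free part plus $F^\dagger\widetilde W_0F$.

The last operator is self-adjoint, being the norm limit of $U^\dagger WU$ at fixed kernels. By Step 2, it is a sum of one-string operators. Each of these commutes with the fraction, transverse momentum and transverse centre of its string, by Definition 2. This proves (7). ∎

At fixed cutoffs, $\varepsilon=O(N^{-1/2})$. If $v$ is bounded by a power of the cutoffs, as it is for the canonical vertices, then $\varepsilon\to0$ even when $\nu$ and $\Lambda$ grow like a sufficiently small power of $N$. The cutoffs may thus be removed together with the limit $N\to\infty$. From now on, $U$ is used to identify the two spaces.

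The operator $\mu$ contains all the nonperturbative planar dynamics, and no information about it is needed. The first term of (7) suffices, because it makes the centres of different strings move freely.

To quantify this, recall Weinstein's sharp inequality [14]. For $f\in H^1(\mathbb R^2)$,
$$\int|f|^4\le\frac{2}{\|u\|_2^2}\,\|f\|_2^2\,\|\nabla f\|_2^2.\tag{10}$$
Here $u$ is the positive radial decaying solution of $\Delta u-u+u^3=0$, with $\|u\|_2^2\approx11.70$. Equality holds for $u$ and its rescalings. Put
$$C_*=\frac{2\pi^2}{\|u\|_2^2}\approx1.687.\tag{11}$$

**Proposition 2.** *If every component of $\psi\in\mathcal F$ contains at least two strings, then*
$$\int_0^\infty\left|\langle\psi,e^{-itH_0}\psi\rangle\right|^2dt\le C_*\,\|\psi\|^2\,\|R\psi\|^2.\tag{12}$$

**Proof.** Regard each $n$-string sector as the symmetric subspace of a space of $n$ labelled strings. Let the first string have fraction $X$, momentum $p$ and centre $B_1$. Let $B_2$ be the centre of all the others. The variables
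$$\kappa=\frac{p}{\sqrt{X(1-X)}},\qquad y=\sqrt{X(1-X)}\,(B_1-B_2)$$
are canonically conjugate. By convexity,
$$R^2\ge XB_1^2+(1-X)B_2^2=y^2.$$

By (7), $H_0=\kappa^2+K$, where the self-adjoint operator $K$ acts only on the remaining variables, including $X$ and $n$. Use the spectral theorem to represent $K$ as multiplication by a real function $K(\omega)$ on a measure space. Then
$$\langle\psi,e^{-itH_0}\psi\rangle=\int d\omega\,e^{-itK(\omega)}a_\omega(t),\qquad a_\omega(t)=\int_0^\infty ds\,e^{-its}\rho_\omega(s),$$
where, in polar coordinates for $\kappa$,
$$\rho_\omega(s)=\frac12\int_0^{2\pi}d\phi\,|\psi_\omega(\sqrt s,\phi)|^2.$$
Plancherel's theorem, the Cauchy–Schwarz inequality in $\phi$, and (10) give, in this order,
$$\int_0^\infty|a_\omega|^2dt=\pi\int\rho_\omega^2\,ds\le\pi^2\int|\psi_\omega|^4d^2\kappa\le C_*\|\psi_\omega\|^2\|y\psi_\omega\|^2.$$
By Minkowski's inequality, the square root of the left side of (12) is at most
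$$\sqrt{C_*}\int d\omega\,\|\psi_\omega\|\,\|y\psi_\omega\|\le\sqrt{C_*}\,\|\psi\|\,\|R\psi\|.\qquad∎$$

### 3.1. Decay Width of Flavour-Cryptoexotic Tetraquarks: Lower Bounds at Large $N_{\rm c}$

Each open string contains exactly one quark. Every component counted by $w$ therefore has at least two strings. The probability $w_{\rm s}$ of finding two or more strings satisfies $w_{\rm s}\ge w$.

**Theorem 1.** *Let $H$ be admissible and $N\ge C\nu^2$.*

*(a) A state of finite radius $r$ and width at most $\Gamma$, with background $\zeta<w$, obeys*
$$M\Gamma+\varepsilon\ \ge\ \frac{(w-\zeta)^3}{3C_*\,w\,r^2}.\tag{13}$$
*For $\zeta=0$, the right side exceeds $0.197\,w^2/r^2$.*

*(b) For a family of mass $M$ with $\varepsilon\to0$, $w\to1$ and radius tending to $r$,*
$$\bar\tau\le2C_*Mr^2,\qquad\text{and hence}\qquad\frac1{\bar\tau}\ge\frac{0.296}{Mr^2}.\tag{14}$$
*The constant $2C_*$ cannot be lowered within the admissible class.*

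*Both statements also hold with $w_{\rm s}$ in place of $w$.*

**Proof.** Let $P$ be the projector that defines $w$, or the one that defines $w_{\rm s}$. Both commute with $H_0$ and $R$. Put $f(t)=|\langle P\Psi,e^{-itH_0}P\Psi\rangle|$. Duhamel's formula and (6) give $\|e^{-itH}-e^{-itH_0}\|\le\varepsilon t$. Together with Proposition 2, this yields
$$|a(t)|\le1-w+f(t)+\varepsilon t,\qquad\int_0^\infty f^2dt\le C_*wr^2.\tag{15}$$

For (a), condition (4) implies $|a(t)|\ge1-\zeta-M\Gamma t$. Hence
$$f(t)\ge w-\zeta-(M\Gamma+\varepsilon)t.$$
Square this and integrate up to the zero of the right side. The result is
$$\frac{(w-\zeta)^3}{3(M\Gamma+\varepsilon)}\le C_*wr^2,$$
which is (13).

For (b), Equation (15) gives
$$\|a\|_{L^2(0,t_0)}\le\sqrt{C_*}\,r+(1-w)\,t_0^{1/2}+\varepsilon\,t_0^{3/2}.$$
Taking the limits in (5) proves (14).

For optimality, take discrete fractions. Suppose the planar theory has two differently flavoured mesons of finite radius, at fractions $X$ and $1-X$. An example is $\nu=4$, $X=1/2$, with an attractive rank-one Gaussian kernel carrying the colour tensor of one-gluon exchange.

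Give the two mesons a relative wave function proportional to $u(\lambda\kappa)$. This function is radial, it saturates (10), and $K$ takes a single value. Therefore $\bar\tau=2C_*M\langle y^2\rangle$ exactly. As $\lambda\to\infty$, $\langle y^2\rangle$ grows while $r^2-\langle y^2\rangle$ stays fixed. So $\bar\tau/(Mr^2)\to2C_*$. ∎

**Corollary 1.** *Whenever $\varepsilon\to0$, every narrow compact family has $w\le w_{\rm s}\to0$. In particular, there are no narrow compact tetraquarks, cryptoexotic or otherwise.*

Indeed, a subsequence with $w_{\rm s}$ bounded away from zero would violate (13).

The argument assumes neither confinement nor an expansion of the state in powers of $1/N$. It therefore also excludes tetraquarks whose couplings to mesons would be exponentially small. The coupling, the quark masses and the cutoffs affect only $\varepsilon$. They are absent from the limiting bound (14).

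Table 1 compares this outcome with earlier ones.

**Table 1.** Large-$N$ statements on flavour-cryptoexotic tetraquarks. The first four rows give widths for decay into two mesons and presuppose a tetraquark pole.

| Authors | Width | References |
|---|---|---|
| Weinberg; Knecht and Peris | $O(N^{-1})$ | [4,15] |
| Lucha, Melikhov and Sazdjian | $O(N^{-2})$ | [5,6] |
| Maiani, Polosa and Riquer (2016) | $O(N^{-3})$ | [16] |
| Maiani, Polosa and Riquer (2018) | $O(N^{-4})$ | [17] |
| Present work, compact states | bounded below, independently of $N$ | Theorem 1 |

The earlier entries differ in the order to which they assign the pole. By Corollary 1, none of these assignments is realized by a compact tetraquark of an admissible Hamiltonian.

The closest negative results concern flavour-*exotic* states. Cohen and Lebed excluded them from the leading connected diagrams, but left subleading orders open [18]. Lucha, Melikhov and Sazdjian argued against compact states of four different flavours, and noted that the argument need not extend to fewer flavours [19]. The qualitative idea that a four-quark state simply falls apart goes back to Jaffe [20] and to [2,3].

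There is no conflict with the known large-$N$ constructions of tetraquarks. Those of Allaman et al. need quark-mass ratios that grow with $N$ [21]. Those of Sazdjian belong to two-dimensional QCD, which has no transverse plane [22].

### 3.2. Mixing With Conventional Mesons: How Much Hidden Flavour Survives

Corollary 1 says that a narrow compact state is asymptotically a single string. For states of small mass spread, the rate can be made explicit.

**Proposition 3.** *Suppose $\|(H-M^2)\Psi\|\le\gamma$. Let $r_4$ be the radius of the normalized four-quark component of $\Psi$. Then*
$$w\le2C_*^2\,r_4^4\,(\gamma+\varepsilon)^2.\tag{16}$$
*The same holds for $w_{\rm s}$, with the radius of the multi-string component. If $w_{\rm s}<1$, then $M^2$ lies within $(\gamma+\varepsilon)/\sqrt{1-w_{\rm s}}$ of the planar one-string spectrum.*

**Proof.** Put $\psi=P\Psi$ and $\eta=\gamma+\varepsilon$. Since $P$ commutes with $H_0$, we have $\|(H_0-M^2)\psi\|\le\eta$. The inequality $\cos z\ge1-z^2/2$ then gives $f(t)\ge w-\eta^2t^2/2$. Integrating its square up to $t=\sqrt{2w}/\eta$ and using (12),
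$$\frac8{15}\,\frac{w^2\sqrt{2w}}{\eta}\le C_*\,w^2r_4^2.$$
Hence $w\le\frac{225}{128}C_*^2r_4^4\eta^2$, which implies (16).

The one-string component has norm $\sqrt{1-w_{\rm s}}$, and $H_0-M^2$ maps it to a vector of norm at most $\eta$. The last claim follows from the spectral theorem. ∎

At fixed cutoffs and bounded $r_4$, a stable state thus has $w=O(1/N)$. So does any state with $\gamma=O(N^{-1/2})$. This is the order of the ordinary quark sea of a conventional meson.

Cohen and Lebed also remarked that the standard counting cannot exclude extra mesons that appear only in subleading diagrams [18]. Proposition 3 excludes them when $\gamma\to0$ and the multi-string component has bounded radius. The mass of such a state must approach the planar spectrum.

## 4. Application to Correlation Functions: A Census of the Narrow Poles

The analysis in [5] is phrased in terms of poles. These can be treated directly, with no assumption on the radius, at the price of two further hypotheses.

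The $s$-channel correlation functions are
$$\mathcal G(s)=\langle\Phi',(H-s)^{-1}\Phi\rangle.\tag{17}$$
The vectors $\Phi,\Phi'$ may be created, for instance, by Gaussian-smeared bilinear or four-quark currents. Resonances are the poles of the continuation of (17) from the upper half-plane. They can be located by complex scaling [23,24], here applied to the transverse momenta alone: $k_i\to e^{-\theta}k_i$.

Fix the cutoffs and the kernels, take discrete fractions, and assume the following.

1. *Analyticity.* The scaled kernels extend to bounded analytic operator functions in a strip $|{\rm Im}\,\theta|<\varphi_0\le\pi/4$. The scaled vectors $\Phi,\Phi'$ are analytic there too. Gaussian regulators and smearings have this property.
2. *Planar confinement up to $s_1>0$.* For some $\varphi\in(0,\varphi_0)$ and every allowed $X$, the spectrum of the scaled operator $\mu(X;i\varphi)$ in ${\rm Re}\,s<s_1$ consists of finitely many non-negative eigenvalues of finite multiplicity.

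The eigenvalues at $X=1$ are the *planar levels*: the squared masses of conventional mesons and, in flavour-neutral channels, of glueballs. Sums of two or more eigenvalues, with fractions adding up to 1, are the *thresholds*.

**Theorem 2.** *Let $s_0<s_1$ be real and not a threshold. Let $d\ge0$ be its multiplicity as a planar level. For every sufficiently small disc $D$ centred at $s_0$, and all sufficiently large $N$, the functions (17) continue meromorphically to $D$. Their poles there lie among $d$ eigenvalues of $H(i\varphi)$, counted with multiplicity. The corresponding normalized eigenvectors have multi-string components of norm $O(N^{-1/2})$. In particular, if $d=0$, there is no pole in $D$.*

**Proof.** The map $U$ commutes with the scaling, and the norm estimates in Proposition 1 do not use Hermiticity. Hence
$$\|H(i\varphi)-H_0(i\varphi)\|=O(N^{-1/2}).$$

Consider a sector with two or more strings of given fractions. By (7), $H_0(i\varphi)$ is there a sum of operators acting on different tensor factors. One is $e^{-2i\varphi}$ times the relative kinetic energy of the string centres. The others are the $\mu(X_j;i\varphi)$. Each is a rotated non-negative operator plus a bounded one, and hence strictly m-sectorial.

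By Ichinose's lemma, the spectrum of such a sum is the sum of the spectra [24, Section XIII.9]. In ${\rm Re}\,s<s_1$, the multi-string spectrum is therefore contained in finitely many rays
$$\text{threshold}+e^{-2i\varphi}[0,\infty).$$
The one-string sector adds only the planar levels.

Choose $D$ so small that its closure lies in ${\rm Re}\,s<s_1$ and meets this spectrum at most in $s_0$. Join the top of $D$ to a point of large negative real part, by a compact path in the upper half-plane with ${\rm Re}\,s<s_1$. The resolvent of $H_0(i\varphi)$ is bounded on this path and on $\partial D$. For large $N$, a Neumann series shows that the resolvent of $H(i\varphi)$ exists there and differs from it by $O(N^{-1/2})$.

The two Riesz projectors for $D$ thus differ by $O(N^{-1/2})$, so both have rank $d$. The planar projector has its range in the one-string sector. This proves the statements on eigenvalues and eigenvectors.

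Finally, for real $\theta$,
$$\mathcal G(s)=\langle\Phi'(\bar\theta),(H(\theta)-s)^{-1}\Phi(\theta)\rangle.$$
For sufficiently negative ${\rm Re}\,s$, this identity extends analytically to $\theta=i\varphi$, because the real parts of the operators $H(\theta)$ are uniformly bounded below. It then extends in $s$ along the chosen path and into $D$. ∎

The theorem makes no reference to residues. Away from thresholds, it excludes an additional narrow pole however weakly that pole couples to the currents. Since multiplicities are conserved, a tetraquark cannot hide beneath a conventional meson either. In this range, the four-quark cuts singled out in [5,6] do not sum to any new narrow pole.

## 5. Conclusions: What Remains of Flavour-Cryptoexotic Tetraquarks at Large $N_{\rm c}$

The bound $\Gamma=O(N^{-2})$ of [5] was conditional on the existence of a tetraquark pole. For every admissible light-front Hamiltonian, a compact tetraquark obeys instead a lower bound on its width that survives the limit $N\to\infty$. A state that is both compact and narrow is asymptotically a single string.

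Three limitations should be kept in mind.

- The theorems concern regularized light-front QCD, and no continuum limit is constructed. They carry over to a continuum state whose survival amplitude, radius and four-quark probability are approximated along some sequence with $\varepsilon\to0$. Such sequences allow both the usual order of limits, with $N\to\infty$ first, and cutoffs growing like a small power of $N$.
- Loosely bound molecules are not excluded. At fixed cutoffs, (13) forces a tetraquark with $M\Gamma=O(N^{-1/2})$ and $\zeta\to0$ to have a radius growing at least like $N^{1/4}$. Under the hypotheses of Theorem 2, an additional narrow pole below $s_1$ must approach a threshold.
- The error $\varepsilon$ need not be small at $N=3$, so no observed state is ruled out.

Within these limits, a small width of a compact tetraquark candidate cannot be explained by the large-$N$ limit.
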